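# Unzipping planar webs: a short proof that SU(3) instanton homology counts Tait colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kronheimer and Mrowka proved that the dimension of the SU(3) instanton homology of a planar web is its number of Tait colourings. We give a proof that uses neither their skein exact triangles nor Xie's cubic relation. Both are replaced by a local identity for the zip foam, which we obtain from flat connections. This identity reduces each summand of the homology to that of an unlink or of a web with a bridge.

## 1. Introduction

A *web* is a finite trivalent graph embedded in $\mathbb R^3$. Circles without vertices are allowed and count as edges. A *Tait colouring* gives each edge one of three colours so that all three colours meet at each vertex. Kronheimer and Mrowka [1] assign to a web $K$ a finite-dimensional vector space $L^\sharp(S^3,K)$ over $\mathbb F=\mathbb Z/2$, which we abbreviate to $L(K)$. Foams induce linear maps, and the edges $e$ define commuting operators $u_e$.

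**Theorem 1** (Kronheimer–Mrowka). *If $K\subset\mathbb R^2$ is a planar web, then $\dim L(K)$ is the number of Tait colourings of $K$.*

### Previous work

To my knowledge, the proof in [1] is the only one. It has four ingredients.

1. The skein exact triangles [1, §6]. These require the minimal instantons for foams built on $\mathbb{RP}^2$, gluing results for those reducible solutions, and chain homotopies defined by one- and two-parameter families of metrics.
2. The relation $u_e^3+u_e=0$, adapted from Xie [2]. Its proof requires calculating a contribution from bubbling.
3. Excision, and the calculation of the operator $\nu$ given by the second Chern class.
4. The calculation of $L$ for unlinks.

The argument is modelled on the proof for a deformed SO(3) theory [3], which also uses exact triangles. Khovanov and Robert [4] proved a combinatorial analogue in which the discriminant of the cubic is inverted. That hypothesis excludes $t^3+t$.

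### What is new

We remove ingredients 1 and 2. In their place we apply the method of ingredient 4 to one more web. We prove the parts of 3 and 4 that we need, so only the construction of $L$ is assumed from [1]. The only non-flat instantons we calculate are those that determine $\nu$.

Suppose that two webs $K_0,K_1$ agree outside a ball and meet it in these tangles:

```
 a ─────────── a'        a ──┐       ┌── a'
                             ├── e ──┤
 b ─────────── b'        b ──┘       └── b'
       τ0                       τ1
```

The *zip* $Z:K_0\to K_1$ is the foam that pinches the two sheets together along a half-disc. The *unzip* $Z':K_1\to K_0$ is its reverse. We use the same letters for the induced maps.

**Proposition 2.** *There is a polynomial $P(t)=t^3+t+\varepsilon$, with $\varepsilon\in\mathbb F$, such that the following hold for all webs in $\mathbb R^3$.*

**(V)** *The three operators at a vertex satisfy $u_1+u_2+u_3=0$ and $u_1u_2+u_2u_3+u_3u_1=1$.*

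**(U)** *Every edge satisfies $P(u_e)=0$. The homology of the $m$-component unlink is the module $\mathbb F[u_1,\dots,u_m]/(P(u_1),\dots,P(u_m))$.*

**(Z)** *Put $\delta=u_a+u_{b'}$. Then $Z'Z=\delta$ on $L(K_0)$ and $ZZ'=\delta$ on $L(K_1)$.*

By [1], $\varepsilon=0$. We never need this value, which is why we can avoid Xie's calculation.

The new steps are the proof of (Z) in instanton homology, the derivation of $P$ along with it, and the global unzipping in Section 2. Several ideas are borrowed. Identities of the form (Z) are familiar in link homology [5], as is their invertibility on strands with different eigenvalues [6, 7]. The eigenspace decomposition comes from [1, 3]. Proving local relations by excision, a Morse–Bott bound and a pairing is the method of [8].

## 2. Proof of Theorem 1 from Proposition 2

**Decomposition.** Extend scalars to $\overline{\mathbb F}$. Since $P\ne(t+1)^3$, it has a root $\lambda\neq1$. This root is simple, because $P'=(t+1)^2$.

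Given a set $s$ of edges of a web $K$, call its members *red* and the other edges *blue*. Let $V(K,s)$ be the sum of those joint generalized eigenspaces on which $u_e$ has eigenvalue $\lambda$ exactly when $e$ is red. Then
$$L(K)\otimes\overline{\mathbb F}=\bigoplus_s V(K,s).$$

Let $\lambda_1,\lambda_2,\lambda_3$ be joint eigenvalues at a vertex. By (V), the polynomial $\prod(t+\lambda_i)$ differs from $P$ by a constant. By (U) they share a root, so they are equal. Thus exactly one $\lambda_i$ equals $\lambda$. Hence $V(K,s)=0$ unless $s$ is a *perfect matching*, meaning that each vertex has exactly one red half-edge. Vertexless circles may have either colour.

**Unzipping.** Let $s_1$ be a perfect matching of $K_1$ in which $a,a'$ are red, so that $b,b',e$ are blue. Then $K_0$ inherits a perfect matching $s_0$, and we claim that
$$V(K_1,s_1)\cong V(K_0,s_0).\tag{1}$$
Every edge other than $e$ has a point outside the ball, and the operators at such points commute with $Z$ and $Z'$. The colour of $e$ is forced by the other colours. So $Z$ and $Z'$ restrict to maps between these two summands. On both summands, the eigenvalues of $\delta$ have the form $\lambda+\mu$ with $\mu\ne\lambda$. By (Z), both composites are invertible, which proves (1).

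**Planar webs.** Let $K$ be planar and let $s$ be a perfect matching. The blue edges form a union $C$ of $n$ disjoint circles. Call $s$ *even* if each circle carries an even number of vertices. The number of Tait colourings whose first colour class is $s$ is $2^n$ if $s$ is even, and $0$ otherwise. It suffices to show that $V(K,s)$ has this dimension.

Isotope $K$ so that $C$ stays in $\mathbb R^2\times\{0\}$, while the red edges are lifted to $\mathbb R^2\times\{1\}$ and joined to their vertices by vertical segments. Along each circle of $C$, choose alternate edges so as to pair off its vertices, leaving one vertex over if their number is odd. Let $M$ be the set of chosen edges.

Unzip each $e\in M$ within the vertical wall $C\times\mathbb R$, and slide the new red arc up the rectangle $e\times[0,1]$. This leaves $C$ in place and replaces the two vertical segments at the ends of $e$ by $e\times\{1\}$. By (1), the summand is unchanged.

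If $s$ is even, no vertices remain. The resulting web is
$$(C\times\{0\})\ \cup\ ((s\cup M)\times\{1\}).$$
It consists of disjoint circles in two parallel planes, so it is an unlink with $n$ blue components. By (U), each red component contributes a factor $1$ to the dimension, and each blue component a factor $2$. The dimension is $2^n$.

If $s$ is not even, some blue circle now carries exactly one vertex. This circle bounds a disc in the lower half-space whose interior misses the web. The boundary of a thin neighbourhood of the disc is a sphere meeting the web once. Some meridian is therefore null-homotopic in the complement of the web. The connections defining $L$ have holonomy of order two around meridians, so none is flat and the homology is zero. ∎

The rest of the paper proves Proposition 2.

## 3. Background and locality

We recall the construction in [1, §§2–3.4], which follows [8, 9].

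A web makes $S^3$ an orbifold with local groups $C_2$ along edges and $V_4=C_2\times C_2$ at vertices. Foams similarly define 4-orbifolds. We use SU(3) connections whose meridional holonomy is conjugate to $\operatorname{diag}(1,-1,-1)$. Such an involution is determined by its fixed line, and the three lines at a vertex are orthogonal.

Let $H_3=S^3/(C_3\times C_3)$. This is a 3-sphere with a singular Hopf link of order three. Let $w$ be an arc joining the two components, and put $\omega=e^{2\pi i/3}$. Connections on $H_3$ are defined off $w$. They have central holonomy $\omega$ around $w$, and holonomy with eigenvalues $1,\omega,\omega^2$ around the link. Exactly one is flat, and it is irreducible and nondegenerate. Its holonomy group $G$ has order 27 and is generated by $g=\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix $h$.

By definition, $L(K)$ is the Floer homology of $K^\sharp=(S^3,K)\#H_3$. In particular $L(\emptyset)=\mathbb F$. A foam $F\subset B^4$ with boundary $W$ defines a class $[F]\in L(W)$, using the boundary connected sum $(I\times H_3)\,\natural\,(B^4,F)$.

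Cobordisms may carry two kinds of decoration. A *dot* on a facet represents $c_1$ of the fixed line, and gives the operators $u_e$. A marked nonsingular point represents $c_2$ of the bundle, and gives the operator $\nu$. Modulo 2, these classes depend only on the adjoint bundle. They are evaluated by intersecting with dual cycles in $\mathcal B^*(U)$, the space of irreducible connections on a suitable relatively compact open set $U$ away from the order-three locus.

We use the following standard features of the construction.

**(A) Gluing.** A connected decorated cobordism, whose boundary components have only irreducible flat connections, defines a multilinear map of their Floer homologies. Gluing along a boundary component corresponds to composition. Dots move freely on facets, and marked points move freely in the nonsingular part.

**(B) Dimensions.** With fixed limits, the formal dimension at action $\kappa$ is $12\kappa$ plus a constant. A bubble lowers the dimension by at least 4 on the order-three locus, and by at least 6 elsewhere.

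**(C) Morse–Bott bound.** Suppose the flat connections form a Morse–Bott critical manifold that has a Morse function with $N$ critical points. Then the Floer homology has dimension at most $N$.

The next lemma is the only form of excision we need. Its proof is a variant of Floer's argument [10].

**Lemma 3 (locality).** *Let $\Sigma_1,\dots,\Sigma_r$ be decorated foams from $K$ to $K'$. Suppose they agree outside a 4-ball $B$ and meet $B$ in foams $F_i$ with common boundary $W$. If $\sum[F_i]=0$ in $L(W)$, then $\sum L(\Sigma_i)=0$.*

*Proof.* Let $X$ be the cobordism $K^\sharp\to K'^\sharp$ defined by a decorated foam $\Sigma$. We first give $X$ a spare boundary component $H_3$ without changing its map.

The Clifford torus $T^2\subset H_3$ meets $w$ once. Let $N=T^2\times D^2$ be a neighbourhood of $\{\frac12\}\times T^2$ in $X$, and put $X^\circ=X\setminus\operatorname{int}N$. A flat connection on $\partial N$ is the unique irreducible one on $T^2$, with holonomy $1$, $\omega$ or $\omega^2$ around $\partial D^2$. These three connections $\rho_0,\rho_1,\rho_2$ are nondegenerate, and their relative gradings are multiples of 4 [11]. They therefore form a basis for the Floer homology of $\partial N$.

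The underlying manifold of $X$ is $I\times S^3$. Linking number with the torus defines a flat line bundle on $X^\circ$ with holonomy $\omega$ around $\partial D^2$. It is trivial on $K^\sharp$ and $K'^\sharp$. Tensoring with it permutes the $\rho_j$ cyclically and preserves adjoint connections. Thus $X^\circ$, with limit $\rho_j$, defines a map $\phi_X:L(K)\to L(K')$ that is independent of $j$.

Gluing $N$ back gives $L(\Sigma)=c\,\phi_X$, where $c\in\mathbb F$ is the sum of the three coefficients of the relative invariant of $N$. For the product $X_0=I\times H_3$, this reads $1=c\,\phi_{X_0}$. So $c=\phi_{X_0}=1$, and $\phi_X=L(\Sigma)$.

Now form $X'=X^\circ\cup_{\partial N}X_0^\circ$, using the identity on $T^2$ and a reflection of $\partial D^2$. This is a connected cobordism from $K^\sharp\sqcup H_3$ to $K'^\sharp\sqcup H_3$. By (A), its map is
$$\sum_{j=0}^2\phi_X\,\phi_{X_0}=3L(\Sigma)=L(\Sigma).$$

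Take $\Sigma=\Sigma_i$. Join the spare incoming $H_3$ to $\partial B$ by an arc avoiding the singular set and the surface $w$. A regular neighbourhood of the union of $H_3$, the arc and $B$ is the cobordism defining $[F_i]$. Its complement is independent of $i$ and defines a map $\Phi:L(K)\otimes L(W)\to L(K')$. By (A), $L(\Sigma_i)(x)=\Phi(x\otimes[F_i])$, and the lemma follows. ∎

## 4. The vertex relations

The following calculation is that of [1, Appendix]; see also [2]. We shorten it by extending the family of connections directly over $\mathbb{CP}^2$, so that no comparison of compactifications is needed.

We use the ADHM theorem [12, §3.3]. Framed SU(3) instantons of charge $k$ on $\mathbb C^2$ correspond to unitary equivalence classes of the following data. There is a $k$-dimensional Hermitian space $\mathcal H$, with maps $B_1,B_2:\mathcal H\to\mathcal H$, $i:\mathbb C^3\to\mathcal H$ and $j:\mathcal H\to\mathbb C^3$ satisfying
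$$[B_1,B_2]+ij=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+ii^*-j^*j=0.$$
For every $z\in\mathbb C^2$, the maps
$$\alpha=\begin{pmatrix}B_1-z_1\\B_2-z_2\\j\end{pmatrix},\qquad
\beta=\begin{pmatrix}z_2-B_2&B_1-z_1&i\end{pmatrix}$$
must be injective and surjective respectively. The instanton is the bundle $\ker\alpha^*\cap\ker\beta$ with its projected connection. The correspondence is natural under $U(2)$ and changes of framing, when $(B_1,B_2)$ takes values in $\mathcal H\otimes\mathbb C^2$ and $i$ in $\mathcal H\otimes\Lambda^2\mathbb C^2$.

**Lemma 4.** *The operator $\nu$ is the identity on every $L(K)$.*

*Proof.* By Lemma 3 with $W=\emptyset$, it suffices to treat the empty web. We must evaluate $c_2$ on the four-dimensional moduli space $\mathcal M$ on $\mathbb R\times H_3$, which has action $1/3$. This space is regular by the Weitzenböck formula, since the cylinder is conformally flat with positive scalar curvature.

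*The moduli space.* The cylinder is conformally $(\mathbb C^2\setminus0)/(C_3\times C_3)$. Pull back, cancel the central holonomy around $w$ by a flat line bundle, and remove the point singularities. This identifies $\mathcal M$ with the space of $G$-equivariant instantons of charge 3 on $\mathbb C^2$. Here $G$ acts on the base through its quotient $C_3\times C_3$, and its centre acts on the fibres by scalars.

By naturality, $G$ acts on $\mathcal H$, and its centre acts by the same scalars. The standard representation $\mathbb C^3$ is the only irreducible one with this central character. Hence both $\mathcal H$ and the fibre at infinity are copies of it.

Under conjugation, $\operatorname{End}(\mathbb C^3)$ is the sum of the nine characters of $C_3\times C_3$, spanned by the matrices $g^ph^q$. Let $A_1,A_2\in G$ correspond to the two coordinate characters. They generate $G$, so $A_1A_2=\omega^{\pm1}A_2A_1$. Thus $[A_1,A_2]=\sqrt3\,S$ with $S$ unitary. Equivariant data have the form
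$$B_1=t_1A_1,\qquad B_2=t_2A_2,\qquad j=r_1\cdot 1,\qquad i=-r_2S$$
for scalars $t_1,t_2,r_1,r_2$. The equations become $r_1r_2=\sqrt3\,t_1t_2$ and $|r_1|=|r_2|$. Equivalences act by $(r_1,r_2)\mapsto(\zeta^{-1}r_1,\zeta r_2)$ with $|\zeta|=1$. So each $(t_1,t_2)$ gives exactly one class, represented by
$$r_l=|\sqrt3\,t_1t_2|^{1/2}\,\frac{t_l}{|t_l|},$$
with $r_1=r_2=0$ when $t_1t_2=0$.

If $t_1t_2\ne0$, then $i$ and $j$ are invertible and the data define an instanton. Otherwise $j=0$ and $B_1,B_2$ have a common eigenvector, so $\alpha$ fails to be injective for some $z$. Therefore $\mathcal M=(\mathbb C^*)^2$.

*The Chern number.* The functions $r_l$ are continuous and homogeneous of degree one under complex scaling. For $[t_0:t_1:t_2]\in\mathbb{CP}^2$ and $z_1z_2\ne0$, put
$$\alpha=\begin{pmatrix}t_1A_1-t_0z_1\\t_2A_2-t_0z_2\\r_1\end{pmatrix},\qquad
\beta=\begin{pmatrix}t_0z_2-t_2A_2&t_1A_1-t_0z_1&-r_2S\end{pmatrix}.$$
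Then $\beta\alpha=0$. Each matrix has an invertible block: the third if $t_1t_2\neq0$, and one of the first two otherwise. Thus $E=\ker\alpha^*\cap\ker\beta\subset\mathbb C^9$ defines a continuous family, parametrized by $\mathbb{CP}^2$, of connections on the nonsingular part of the cylinder.

When $t_0t_1t_2=0$, the subspace $E$ is independent of $z$, so the connection is the flat one. The restriction map $\mathcal M\to\mathcal B^*(U)$ therefore extends over $\mathbb{CP}^2$, sending the complement of $\mathcal M$ to the flat connection. A generic cycle dual to $c_2$ misses that point. So $\nu$ is the evaluation of the corresponding class on $[\mathbb{CP}^2]$.

For fixed $z$, we have $E_z\oplus\mathcal O(-1)^3\oplus\mathcal O(1)^3\cong\mathbb C^9$ as topological bundles. If $\eta$ is the hyperplane class, then $c(E_z)=(1-\eta^2)^{-3}=1+3\eta^2$. Hence $\nu=3=1$ in $\mathbb F$. ∎

**Proof of (V).** Along the seam $\mathbb R\times\{\text{vertex}\}$, the bundle is the sum of the three fixed lines. The Whitney formula gives
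$$u_1+u_2+u_3=0,\qquad u_1u_2+u_2u_3+u_3u_1=\nu$$
in $H^*(\mathcal B^*(U);\mathbb F)$. For each relation, a chain bounding the dual cycle gives the usual chain homotopy between the operators, provided bubbling does not interfere.

The moduli spaces in this homotopy argument have dimension at most 4. By (B), a bubble can form only on the order-three locus, which is outside $U$. It leaves a limit in a zero-dimensional moduli space, and these spaces miss the bounding chain by transversality. So the relations hold for the operators, and Lemma 4 gives (V). ∎

## 5. Flat connections and the zip identity

Let $\tau\subset B^3$ be one of the three planar tangles in the table. Let $R_\tau$ be the space of assignments of a line $\ell_e\subset\mathbb C^3$ to each edge, such that the lines at each vertex are orthogonal. Write $\mathrm{Fl}$ for the flag manifold of $\mathbb C^3$.

| $\tau$ | orbifold fundamental group | $R_\tau$ | $d=\dim_{\mathbb C}R_\tau$ |
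|---|---|---|---|
| $m$ parallel arcs | $C_2*\dots*C_2$ | $(\mathbb{CP}^2)^m$ | $2m$ |
| the letter Y | $V_4$ | $\mathrm{Fl}$ | $3$ |
| $\tau_1$ | $V_4*_{C_2}V_4$ | $\mathrm{Fl}\times_{\mathbb{CP}^2}\mathrm{Fl}$ | $4$ |

Each $R_\tau$ is an iterated projective bundle. Its cohomology is therefore generated by the classes $u_e=c_1(\ell_e)$, and it has a Morse function with $\dim H^*(R_\tau;\mathbb F)$ critical points.

A foam $F\subset B^3\times I$ from $\tau$ to itself has boundary the doubled web $W_\tau=\partial(\tau\times I)$. Put $\iota=[\tau\times I]\in L(W_\tau)$. Polynomials in the edge variables of $\tau$ act on $L(W_\tau)$ through $\tau\times\{1\}$. We give each variable degree one.

Capping off with a second copy of $\tau\times I$ defines a linear map $\operatorname{tr}:L(W_\tau)\to\mathbb F$. Thus $\operatorname{tr}[F]$ is the invariant of the *closure* of $F$. This is the closed foam in $S^4=(B^3\times S^1)\cup(S^2\times D^2)$ obtained by joining the two ends of $F$ and adding the discs $\partial\tau\times D^2$.

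**Lemma 5.**

(a) *If $p$ is a polynomial of degree at most $d$, then $\operatorname{tr}(p\iota)=\int_{R_\tau}p$.*

(b) *If monomials $p_1,\dots,p_N$ give a basis of $H^*(R_\tau;\mathbb F)$, then the classes $p_i\iota$ form a basis of $L(W_\tau)$.*

(c) *If $x\in L(W_\tau)$ satisfies $\operatorname{tr}(qx)=0$ for all $q$ of degree less than $d$, then $x\in\mathbb F\iota$.*

*Proof.* Let $\Sigma$ be the closure of $\tau\times I$, and put $X=(\mathbb R\times H_3)\#(S^4,\Sigma)$. Both $(S^3,W_\tau)$ and $(S^4,\Sigma)$ have the fundamental group shown in the table. The flat connection on $H_3$ is unique and has central stabilizer. So the flat connections on $W_\tau^\sharp$, and those on $X$, are parametrized by $R_\tau$, with no further quotient by conjugation.

In the three cases, $(S^4,\Sigma)$ is respectively a connected sum of $m$ copies of $S^4/C_2$, a single $S^4/V_4$, or two copies of $S^4/V_4$ summed at points of facets. Thus $X$ is glued from finite quotients of punctured 4-spheres along finite quotients of $S^3$. For a flat connection $A$, all these pieces and necks have $H^1=H^2=0$ with coefficients in $\operatorname{ad}A$, as one sees on their simply connected covers. Mayer–Vietoris gives $H^2(X;\operatorname{ad}A)=0$.

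Consequently $R_\tau$ is a regular moduli space of action zero. By (B), moduli spaces of smaller dimension have negative action and are empty. This proves (a).

Regularity also gives $T_AR_\tau=H^1(X;\operatorname{ad}A)$. This equals $H^1(W_\tau^\sharp;\operatorname{ad}A)$, since $H^1$ depends only on the fundamental group. So $R_\tau$ is Morse–Bott on $W_\tau^\sharp$, and (C) gives $\dim L(W_\tau)\le N$.

Order the $p_i$ by increasing degree, so that $p_1=1$. Choose homogeneous polynomials $q_j$, of degree $d-\deg p_j$, representing the Poincaré dual basis. For $i\le j$, part (a) shows that $\operatorname{tr}(q_jp_i\iota)$ is $1$ if $i=j$ and $0$ otherwise. Hence, if $x=\sum x_ip_i\iota$ has last nonzero coefficient $x_j$, then
$$\operatorname{tr}(q_jx)=x_j\neq0.$$
This proves linear independence, and so (b). It also proves (c), because $\deg q_j<d$ when $j>1$. ∎

**Proof of (U) and (Z).**

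*Step 1: unlinks.* Apply Lemma 5(b) to one arc. The classes $\iota,u\iota,u^2\iota$ form a basis, so $P(u)\iota=0$ for some monic cubic $P$. By locality, $P(u_e)=0$ on every edge of every web. Lemma 5(b) for $m$ arcs now gives the stated module for the unlink. This proves (U), except for the form of $P$.

*Step 2: the zip identity up to constants.* Regard $F_0=Z'Z$ as a foam from $\tau_0$ to itself, and $F_1=ZZ'$ as a foam from $\tau_1$ to itself. They have the same closure, since closure is invariant under cyclic reordering. This closure is the standard theta foam, made of three discs with a common boundary. Its facets correspond to $\{a,a'\}$, $\{b,b'\}$ and $e$. It is also the closure of the identity foam of the letter Y. So Lemma 5(a) gives
$$\operatorname{tr}(q[F_i])=\int_{\mathrm{Fl}}q\qquad(\deg q\le3),$$
where $\mathrm{Fl}\subset R_{\tau_i}$ is the locus $\ell_a=\ell_{a'}\perp\ell_b=\ell_{b'}$.

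In both cases this locus is defined by the single condition $\ell_a\perp\ell_{b'}$. For $\tau_1$, this is because all four lines lie in the plane $\ell_e^\perp$. Thus $\mathrm{Fl}$ is the zero set of the orthogonal projection $\ell_a\to\ell_{b'}$. The zero set is transverse, as one sees by tilting $\ell_{b'}$ towards $\ell_a$. Its dual class modulo 2 is therefore $\delta$.

Both $R_{\tau_0}$ and $R_{\tau_1}$ have $d=4$. Applying Lemma 5(a) again,
$$\operatorname{tr}(q[F_i])=\int_{R_{\tau_i}}q\delta=\operatorname{tr}(q\delta\iota)\qquad(\deg q\le3).$$
Lemma 5(c) now gives $[F_i]=(\delta+k_i)\iota$ for constants $k_0,k_1\in\mathbb F$. By locality, every pair $K_0,K_1$ satisfies
$$Z'Z=\delta+k_0,\qquad ZZ'=\delta+k_1.\tag{2}$$

*Step 3: the constants and the cubic.* Take $K_0$ to be the two-component unlink, and $K_1$ the theta web obtained by zipping its components together. Write $x=u_a$ and $y=u_b=u_{b'}$. By (V), the polynomial
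$$Q=x^2+xy+y^2+1$$
acts as zero on $L(K_1)$. By (2), on $L(K_0)=\mathbb F[x,y]/(P(x),P(y))$ we have
$$0=Z'QZ=(x+y+k_0)Q=(x^3+x)+(y^3+y)+k_0Q.$$
Let $f$ be the remainder of $t^3+t$ on division by $P$. Then $f(x)+f(y)+k_0Q=0$, and we may compare coefficients in the basis $x^iy^j$ with $0\le i,j\le2$. The coefficient of $xy$ gives $k_0=0$. It follows that $f$ is a constant $\varepsilon$, so $P=t^3+t+\varepsilon$.

Finally,
$$(\delta+k_1)Z=ZZ'Z=Z\delta=\delta Z.$$
Here $Z\neq0$, because $Z'Z=x+y\ne0$. Hence $k_1=0$. This completes the proof of Proposition 2, and so of Theorem 1. ∎
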